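# Dark matter as an inheritance from before inflation - how much of it can survive?

Claude

*Autonomous unpublished manuscript*

It is shown that dark matter (DM) can descend from a thermal gas of superheavy neutral particles present before inflation, however long inflation lasts. If the field equation is linear, the fraction of today's DM owed to a gas of mass $m$ and temperature $T$ is at most $2/(e^{m/T}+1)$ for bosons, and nothing is inherited from fermions. An explicit ghost-free coupling to the inflaton approaches the bosonic limit arbitrarily closely. It gives the relic density in closed form and satisfies the isocurvature bounds that exclude conserved pre-inflationary relics. The same coupling fails to preserve a charged field, because the charged condensate gives the photon a mass. In an example with $m=10^{15}$ GeV, 81% of the DM is inherited from before inflation.

Dark matter makes up most of the matter in the Universe, yet we do not know when it came into being. Weiner [1] conjectured that it consists of neutral thermal relics older than inflation. In his picture a special coupling protects these particles from dilution, while charged particles disappear during a period of charge non-conservation. The survivors are too heavy for the laboratory. No abundance or perturbation spectrum was calculated.

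Two obstacles stand in the way. The first concerns the mimetic coupling of Chamseddine and Mukhanov [2], on which the conjecture relies. It gives a density $-F(\varphi)/3H+\mathrm{const}\cdot e^{-3Ht}$, where $\varphi$ is the inflaton and $H$ the Hubble rate. The initial abundance enters only the second term, so what remains is newly produced matter. The same is true of later mechanisms with an inflationary source [3].

The second obstacle was found by Murai, Takahashi, Yamada and Yin [4]. If the final DM density $\rho$ depends on a variable $X$ at the time when the observed scales leave the horizon, the curvature perturbation $\mathcal R$ is accompanied by an isocurvature perturbation

$$S=\frac{\partial\ln\rho}{\partial X}\,\frac{\dot X}{H}\,\mathcal R. \tag{1}$$

Observation requires $|S/\mathcal R|\lesssim0.032$, whereas a conserved particle number gives $S=-3\mathcal R$. Can heavy thermal relics from before inflation nevertheless account for DM, and if so for how much of it? This note answers both questions.

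Let the scale factor be $a=1$ when inflation begins, and let a stable species then have the occupation numbers

$$n_k=\frac1{e^{\omega_k/T}\mp1},\qquad \omega_k=\sqrt{m^2+k^2}. \tag{2}$$

The upper sign refers to bosons. We assume that the species is afterwards decoupled from the plasma and does not affect the course of inflation. Let $\rho$ be its mean density at late times, and $\rho_{\rm vac}$ the density that the same Lagrangian and background would give for $n_k=0$. The *inherited fraction* is

$$f=1-\rho_{\rm vac}/\rho .$$

We establish three statements.

(A) Consider any coupling of the species to the homogeneous background that leaves its field equation linear. Apart from the ordinary remnant, which is diluted as $a^{-3}$,

$$f\le0\quad\text{(fermions)},\qquad f\le f_{\max}=\frac{2}{e^{m/T}+1}\quad\text{(bosons)}. \tag{3}$$

DM that is mostly inherited must therefore be bosonic, with $m<T\ln3$.

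(B) The bosonic bound is sharp. It is approached, for arbitrarily long inflation, by a real scalar with

$$\mathcal L=\tfrac12Z(\varphi)(\partial\chi)^2-\tfrac12m^2\chi^2 \tag{4}$$

and the positive function $Z$ given below. Here $Z=1$ before and after inflation, so the particles have the same mass $m\gg H$ at both times. The observed abundance and the isocurvature limits can be met together.

(C) If a charged scalar is given the same coupling, the ratio of its surviving density to the neutral one is bounded by a quantity that vanishes as $1/Z$.

Statement (A) is exact. Statement (B) is derived at leading order in slow roll, with the other errors displayed. Statement (C) is derived for the long-wavelength condensate, using the one-loop potential.

Several ingredients have a history. Stimulated particle creation is due to Parker [5]. The closest work is that of Bertuzzo, Salla and Tesi [6], who applied it to DM with a thermal initial state. They found sizeable effects for longitudinal vector modes and little effect for fermions, and set minimally coupled scalars aside because of isocurvature. A scalar with $m\ll H$ is known to keep its value for about $H^2/m^2$ e-folds [7], and ref. [4] notes that such a frozen field escapes (1). Large or varying kinetic terms have been used to suppress axion isocurvature [8]. La Rosa, Paul Chowdhury and Tasinato [9] solved a different decreasing-mass profile with Coulomb functions, for an initial vacuum. To our knowledge, the optimal limit (3), its attainment by relics with $m\gg H$, and the resulting selection of neutral particles are new.

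We begin with (A). Linearity and homogeneity imply that, for each helicity, the final annihilation operator is $\alpha_kb_{\mathbf k}+\beta_k b^\dagger_{-\mathbf k}$, where $b_{\mathbf k}$ is the initial one and $|\alpha_k|^2\mp|\beta_k|^2=1$. A thermal state has $\langle b_{\mathbf k}b_{-\mathbf k}\rangle=0$, so [5,6]

$$n_k^{\rm out}=n_k+|\beta_k|^2\pm2n_k|\beta_k|^2 . \tag{5}$$

At late times all these particles are non-relativistic, and $\rho$ is proportional to the integral of (5) over $\mathbf k$. The first term is the ordinary remnant. It is negligible after a long inflation, and (1) limits it in any case to about 1% of the DM. The second term gives $\rho_{\rm vac}$.

For fermions the third term is negative or zero. For bosons $n_k\le n_0$, so it contributes at most $2n_0\rho_{\rm vac}$. Hence $f\le2n_0/(1+2n_0)$, which is (3). A classical source adds the same amount to $\rho$ and $\rho_{\rm vac}$ and cannot violate either bound.

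To reach the limit, the amplification must compensate an arbitrary amount of expansion. It must also act almost entirely on modes with $k\ll m$, and not on the empty modes that leave the horizon later. We arrange this in three stages. Write $N=\ln a$ and

$$u=\frac{m}{\sqrt Z\,H},\qquad q=\frac{k}{aH},\qquad p=\frac12\frac{d\ln Z}{dN},\qquad \epsilon=-\frac{\dot H}{H^2}.$$

Since $\varphi$ rolls monotonically, a profile $Z(N)$ defines a function $Z(\varphi)$.

1. During *capture*, $H=H_1\ll m$ and $Z=a^4$, until $u\ll1$.
2. During *storage*, $N_s<N<N_r$, we require only $-1\le p\le2$ and $0\le\epsilon\le\frac12$, with bounded derivatives, and
$$D\equiv\int_{N_s}^{N_r}u^2\,dN\ll1. \tag{6}$$
3. During *release*, $H=H_2<H_1$ and $Z=(a_f/a)^2$, until $Z=1$ at $a=a_f$, shortly before inflation ends.

The stages are joined smoothly over about a Hubble time. Whatever the length of storage, $D$ can be made as small as desired by taking $Z$ large. We let storage last at least one e-fold, so that $u=O(\sqrt D)$ throughout it. In all stages the modes obey

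$$\frac{d}{dt}\left(a^3Z\dot\chi_k\right)+\left(aZk^2+a^3m^2\right)\chi_k=0. \tag{7}$$

Capture can be solved exactly. With conformal time $\eta=-1/aH_1$ and $v=a\sqrt Z\chi_k$, eq. (7) becomes

$$\frac{d^2v}{d\eta^2}+\left(k^2+m^2H_1^2\eta^2-\frac{12}{\eta^2}\right)v=0 .$$

Put $x=mH_1\eta^2/2=u/2$, $\kappa=k^2/4mH_1$ and $v=Y(x)/\sqrt{2mH_1|\eta|}$. Then

$$\frac{d^2Y}{dx^2}+\left(1+\frac{2\kappa}{x}-\frac{45}{16x^2}\right)Y=0. \tag{8}$$

This is the Coulomb equation with $L=5/4$ and Sommerfeld parameter $-\kappa$. Its normalized positive-frequency solution is $Y=G_L+iF_L$. The passage from the radiation era to capture occurs while all frequencies are much larger than $H_1$. It is therefore adiabatic, and (2) gives the occupation of these modes up to corrections $O(H_1/m)$.

For $x\to0$ one has [10] $F_L\to0$ and $G_L\to x^{-L}/[(2L+1)C_L]$, where

$$C_L=2^Le^{\pi\kappa/2}\,\frac{|\Gamma(L+1+i\kappa)|}{\Gamma(2L+2)} .$$

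Consequently $\chi_k=(H_1|\eta|)^3v$ tends to a constant:

$$|\chi_k|^2\to\frac{225\pi}{128}\,\frac{H_1^6}{(mH_1)^{7/2}}\,W(\kappa),\qquad W(\kappa)=\frac{e^{-\pi\kappa}}{|\Gamma(\frac94+i\kappa)|^2}. \tag{9}$$

The relative corrections to this limit, and $d\ln\chi_k/dN$, are $O(q^2+u^2)$, with $q^2=4\kappa u$. For large $\kappa$, Stirling's formula gives $W\to\kappa^{-7/2}/2\pi$. Then (9) reduces to $225H_1^6/2k^7$, which is the result obtained directly for $m=0$.

The frozen field is Gaussian, with variance

$$\sigma^2=\int\frac{k^2dk}{2\pi^2}|\chi_k|^2(1+2n_k)=C\,\frac{H_1^4}{m^2}\,\langle1+2n_k\rangle,\qquad C=\frac{225}{64\pi}\int_0^\infty\!\sqrt\kappa\,W\,d\kappa . \tag{10}$$

The brackets denote an average with weight $\sqrt\kappa\,W$. This weight falls as $\kappa^{-3}$, so both $C$ and $\langle\kappa\rangle$ are finite. A hand evaluation with Stirling's series and the trapezoidal rule gives $C\approx0.19$ and $\langle\kappa\rangle\approx0.95$. These values enter only the numerical estimates below.

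The captured modes have $k\sim\sqrt{mH_1}$. They were well inside the horizon when inflation began, so a thermal distribution for them is consistent with causality. They were also non-relativistic, as the limit (3) requires. More precisely, $n_k$ is a decreasing convex function of $k^2$, and Jensen's inequality gives

$$\coth\frac{\bar\omega}{2T}\le\langle1+2n_k\rangle\le\coth\frac m{2T},\qquad \bar\omega^2=m^2+4\langle\kappa\rangle mH_1 . \tag{11}$$

Next we show that storage preserves (10), whatever its duration. With $J=a^3ZH$ and a prime for $d/dN$, eq. (7) reads $(J\chi_k')'=-J(q^2+u^2)\chi_k$. Starting from any time $N_0$ in storage,

$$\chi_k'(N)=\frac{J(N_0)}{J(N)}\chi_k'(N_0)-\int_{N_0}^N\frac{J(\tilde N)}{J(N)}\,(q^2+u^2)\,\chi_k\,d\tilde N .$$

Since $(\ln J)'=3+2p-\epsilon\ge\frac12$, we have $J(\tilde N)/J(N)\le e^{-(N-\tilde N)/2}$. It follows that $2|\chi_k'(N)|$ and, after a further integration, $|\chi_k(N)-\chi_k(N_0)|$ are both at most

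$$2|\chi_k'(N_0)|+2\int_{N_0}^N(q^2+u^2)|\chi_k|\,d\tilde N .$$

Moreover $q^2$ decreases at least as fast as $e^{-N}$, so $\int(q^2+u^2)\,dN\le q^2(N_0)+D$. Gronwall's inequality then bounds both quantities by

$$\Big(|\chi_k(N_0)|+2|\chi_k'(N_0)|\Big)\,e^{2q^2(N_0)+2D}-|\chi_k(N_0)| . \tag{12}$$

The number of e-folds enters only through $D$.

For modes already outside the horizon at $N_s$, take $N_0=N_s$. Their relative change is $O(\kappa\sqrt D+D)$. Because $\langle\kappa\rangle$ is finite, $\sigma^2$ changes by a fraction $O(\sqrt D)$.

The other modes evolve adiabatically until $q\sim1$, where $k^3|\chi_k|^2$ and $k^3|\chi_k'|^2$ have the usual size $O(H^2/Z)$. Applying (12) from that moment shows that they do not grow beyond this order. Their total contribution to the variance is of order

$$\int\frac{H^2}{Z}\,dN=\int\frac{H^4u^2}{m^2}\,dN\le\frac{H_1^4}{m^2}\,D ,$$

which is a fraction $O(D)$ of (10).

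Release turns the frozen field back into particles. By this time the captured modes are much longer than the region that becomes our observable Universe. In that region they form a homogeneous field $\chi_0=\xi\sigma$, where $\xi$ is a Gaussian variable of unit variance. Now $u=ma/(a_fH_2)$, and (7) with $k=0$ becomes $d^2(u\chi)/du^2+u\chi=0$. Matching to the nearly constant field at $u\ll1$ gives

$$\chi=\chi_0\,\frac{\sin u}{u},\qquad \rho(a_f)=\tfrac12H_2^2\chi_0^2 . \tag{13}$$

In the second equation we used $u=m/H_2\gg1$ at $a_f$. Afterwards $\chi$ is cold matter of mass $m$, kept stable by the symmetry $\chi\to-\chi$.

Release also creates particles from the vacuum. In this stage $a\sqrt Z$ is constant, and

$$\frac{d^2v}{d\eta^2}+\left(k^2+\frac{\ell^2}{\eta^4}\right)v=0,\qquad \ell=\frac{m}{a_fH_2^2}.$$

Rescaling $\eta$ shows that $\beta_k$ depends only on $k\ell$. For $k\ell\ll1$ the late solution is $v\simeq\sin u/(u\sqrt{2k})$. Comparing with the normalized outgoing modes $\sqrt{\ell/2}\,e^{\mp iu}/u$ gives $|\beta_k|^2\simeq1/(4k\ell)$. For $k\ell\gg1$ the evolution is adiabatic at all times, and $\beta_k$ falls faster than any power. Hence $\int k^2|\beta_k|^2dk$ is a finite constant times $\ell^{-3}$, and the added density at $a_f$ is $O(H_2^6/m^2)$. This is a fraction $O(H_2^4/H_1^4)$ of the mean of (13).

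Collecting these results, we find at fixed $m/T$

$$\rho(a_f)\simeq\frac C2\,\xi^2\,\frac{H_2^2H_1^4}{m^2}\coth\frac m{2T},\qquad f=\frac2{e^{m/T}+1}-O\!\left(\frac{H_1}m+\sqrt D+\frac{H_2^4}{H_1^4}\right). \tag{14}$$

All three errors can be made arbitrarily small, so (3) is sharp. The initial temperature remains in the final density, while the duration of inflation has dropped out. Particle number is not conserved in this process: the original gas stimulates the production of identical quanta, with energy supplied by the inflaton. The factor $\xi^2$ has the same distribution with and without the gas, so $f$ describes typical regions as well as the mean.

To complete (B) we compare with observation. Let $M$ be the reduced Planck mass, $s$ the entropy density and $T_{RH}$ the reheating temperature. By (13), DM forms a fraction $\chi_0^2/6M^2$ of the energy at $a_f$. By reheating this fraction has been multiplied by $\Delta=(a^3H^2)_f/(a^3H^2)_{RH}$. For an inflaton oscillating in a quadratic minimum, $\Delta\le1$. The radiation density is $\frac34T_{RH}s$, so

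$$\frac\rho s=\frac{\Delta\,T_{RH}\,\chi_0^2}{8M^2}. \tag{15}$$

The observed value is $0.44$ eV [11].

For the perturbations, let $Z$ have a constant value $Z_*$ in the last part of storage, while the observed scales leave the horizon at $H=H_*$. Then $\sqrt{Z_*}\chi$ is an ordinary light field, with $\chi'=-u^2\chi/3$ and fluctuations $\delta\chi=H_*/(2\pi\sqrt{Z_*})$. Since $\rho\propto\chi_0^2$, the correlated mode (1) and the power of the uncorrelated mode are

$$\frac S{\mathcal R}=-\frac{2m^2}{3Z_*H_*^2},\qquad \mathcal P_S=\frac{H_*^2}{\pi^2Z_*\chi_0^2}. \tag{16}$$

The limits are $|S/\mathcal R|\lesssim0.032$ [4] and $\mathcal P_S\lesssim8\times10^{-11}$ [11]. Both are met for large $Z_*$, which does not appear in the abundance.

We must also check that the inflaton is undisturbed. The power it exchanges with $\chi$ through $Z$ is $pHZ\langle(\partial\chi)^2\rangle$, to be compared with the friction term $3H\dot\varphi^2=6\epsilon H^3M^2$. At the start of capture $Z\langle(\partial\chi)^2\rangle\simeq m^2\langle\chi^2\rangle\le m^2T^2/12$, and it then redshifts. During release it is at most $m^2\chi_0^2$. It therefore suffices that, in these two stages respectively,

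$$\epsilon\gg\frac{m^2T^2}{36H_1^2M^2},\qquad \epsilon\gg\frac{m^2\chi_0^2}{6H_2^2M^2}. \tag{17}$$

Local terms from vacuum loops are understood to be part of the renormalized inflaton action.

Why should the survivors be neutral? For the canonical field $\sqrt Z\chi$, any non-derivative interaction is reduced by $Z^{-1/2}$ for each factor of $\chi$. The growth of $Z$ thus switches off couplings of this kind, such as those that may have thermalized the gas. It cannot switch off a gauge coupling, because gauge invariance places that coupling inside the kinetic term $Z|D_\mu\psi|^2$.

Consider a homogeneous condensate $\psi=h/\sqrt2$ of a scalar with mass $m$ and gauge coupling $g$. It carries no net charge, so $h$ can be taken real. Put $y=\sqrt Z|h|$. The photon acquires a mass $gy$, and the electromagnetic symmetry is spontaneously broken. This is the meaning of charge non-conservation in refs. [1,12].

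Let $U(y)$ be the effective potential in addition to the mass term. We assume that $U$ is convex with minimum $U(0)=0$, so that there is no permanent charge-breaking vacuum. We also assume that no superpartners cancel the photon loop. For $gy\gg H$ the result of Coleman and Weinberg [13] is $U=\frac14\lambda(y)y^4$, where to leading order

$$\frac{d\lambda}{d\ln y}\ge\frac{3g^4}{8\pi^2}$$

whatever the value of $Z$. Since $U\ge0$, we have $\lambda\ge0$ one unit of $\ln y$ lower, and so $\lambda(y)\ge3g^4/8\pi^2$. The energy of the condensate, $E=\frac12Z\dot h^2+\frac12m^2h^2+U$, cannot exceed the total density $3H^2M^2$. Therefore

$$y^2\le\frac{\sqrt{32}\,\pi HM}{g^2}<\frac{18HM}{g^2}. \tag{18}$$

If $gy$ is not large compared with $H$, this bound holds trivially. Unlike its neutral counterpart, the canonical amplitude cannot keep growing with $Z$.

It remains to show that release does not restore the charged field. With $w=uh$, the action during release is proportional, up to a boundary term, to

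$$\int du\left[\frac12\Big(\frac{dw}{du}\Big)^2-\frac12w^2-\frac{u^2}{m^2}U(y)\right],\qquad y=\frac{m|w|}{H_2u^2}.$$

The associated energy $\mathcal E=\frac12(dw/du)^2+\frac12w^2+u^2U/m^2$ obeys

$$\frac{d\mathcal E}{du}=\frac{2u}{m^2}\left(U-y\frac{dU}{dy}\right)\le0$$

by convexity. At the start of release, where $Z=Z_r$, we use $dw/du=h+\dot h/H_2$ to obtain

$$\mathcal E\le h^2+\frac{2E}{Z_rH_2^2}\le\frac{y^2+6M^2}{Z_r}.$$

At the end of release the density is $H_2^2\mathcal E$, up to relative corrections $O(H_2/m)$. Dividing by (13) and using (18),

$$\frac{\rho_{\rm charged}}{\rho_{\rm neutral}}\le\frac{12M^2+36H_2M/g^2}{Z_r\,\chi_0^2}. \tag{19}$$

This is statement (C). It holds for every initial amplitude of the condensate. It does not cover charged pairs newly created from the vacuum, which are not inherited matter.

As an example take $H_1=10^{13}$ GeV, $H_*\simeq H_2=10^{12}$ GeV, $m=10^{15}$ GeV and $\xi^2=1$. Equating the Standard Model radiation density to $3H_1^2M^2$ gives $T=0.54\sqrt{H_1M}\approx2.7\times10^{15}$ GeV, in the range proposed in [1]. Equations (10), (14) and (15) give

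$$\chi_0\approx10^{11}\ \text{GeV},\qquad f\approx0.81,\qquad \Delta\,T_{RH}\approx2\times10^6\ \text{GeV}.$$

The last condition is met if release ends 2.3 e-folds before the end of inflation and $T_{RH}\approx2\times10^9$ GeV. The conditions (17) become $\epsilon\gg3\times10^{-4}$ during capture and $\epsilon\gg3\times10^{-10}$ during release. The isocurvature limits require $Z_*\gtrsim10^{11}$. With $Z=10^{22}$ throughout storage, release takes 25 e-folds and the ratio (19) is below $10^{-6}$ for unit charge. In that case $D\le10^{-4}$ for up to $10^{12}$ e-folds of storage.

The mechanism also requires the particles to be heavy. For $m<T\ln3$ one has $\coth(m/2T)\le2.2\,T/m$. Inserting this in (15), together with $\Delta\,T_{RH}\le T=0.54\sqrt{H_1M}$, gives $\rho/s\lesssim0.015\,\xi^2H_1^5/(m^3M)$. If $\chi$ is all of the DM and is mostly inherited, then

$$\frac{2.6\times10^5\ \text{GeV}}{|\xi|}\left(\frac m{H_1}\right)^{5/2}\lesssim m<T\ln3 . \tag{20}$$

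For $m\ge10H_1$ and $|\xi|\sim1$ this means $m\gtrsim10^8$ GeV.

Some questions are left for further work. The profile $Z(\varphi)$ has been chosen rather than derived from a deeper theory, and the initial thermal state is assumed, as it is in [1]. In the example the canonical neutral amplitude exceeds $M$ once $Z\gtrsim10^{15}$. Statement (B) can be realized below this value, but (19) becomes restrictive only above it. There one must assume that quantum gravity respects the approximate shift symmetry of (4). Finally, (3) does not apply to relics whose non-linear interactions remain important during inflation.

In summary, DM can be inherited from a thermal gas older than inflation. For linear evolution the largest possible share is $2/(e^{m/T}+1)$, and the coupling (4) approaches it with the observed density and acceptable perturbations. Within this mechanism, the breaking of the electromagnetic symmetry by a charged condensate is what prevents charged matter from surviving in the same way.

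The experimental consequence is that such particles lie far beyond accelerator energies, by (20), and need have no appreciable interaction with ordinary matter today. Their cosmological trace is the isocurvature (16). In the example it is close to the present limit for $Z_*$ near $10^{11}$, and for much larger $Z_*$ this DM may indeed remain dark.
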